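\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
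\DeclareMathOperator{\coker}{coker}

\title[Periplectic blocks and primitive ideals]{Blocks and primitive ideals for the periplectic Lie superalgebra: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Periplectic Lie superalgebra, category O, blocks, odd reflections, primitive ideals, completion functors}
\subjclass[2020]{17B10, 17B35}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Chen and Coulembier: the classification of the blocks of category~$\cO$ for $\pe(n)$, and the description of inclusions between primitive ideals of a classical Lie superalgebra by completion functors.

For the first, we apply the odd root vectors one at a time to the generator of a Kac module and read off the linkage from a single commutator. No Casimir operator, translation functor or projective module is used. For the second, we show that one completion functor $G_w$ already detects each inclusion. This also supplies a correction to the statement for some non-integral weights.
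\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the two main results of \cite{CC} on the periplectic Lie superalgebra $\pe(n)$. This algebra has no even non-degenerate invariant form, and central characters do not separate its blocks. We deduce both results from classical facts about reductive Lie algebras. No result of \cite{CC} is used in the proofs, and our references to that paper follow its arXiv version of May 2018.

The first result is the block decomposition of category~$\cO$, \cite[Theorem~5.4]{CC}. Its finite dimensional counterpart is in \cite{B+9,Co2}, following partial results in \cite{Ch}. It is quoted in later work such as \cite{CP,Ki}, and \cite{CC} reports an unpublished proof by Entova-Aizenbud and Serganova. The hard part is to show that unlinked weights lie in different blocks. In \cite{CC}, BGG reciprocity reduces this to Verma flags of projective modules. These modules are obtained from Verma modules by tensoring with the natural representation, and the tensor products are decomposed by computing the eigenvalues of the fake Casimir operator of \cite{B+9}.

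We replace all of this by Lemma~\ref{LemKey}. It filters a Kac module by the submodules generated by $v, x_1v, x_2x_1v,\ldots$, where the $x_k$ are the positive odd root vectors. One commutator shows that every non-zero layer has a linked highest weight, and an induction finishes the argument. The changes of Borel subalgebra involved are the odd reflections and inclusions of Penkov and Serganova \cite{PS}. The idea of proving linkage by a sequence of rank one steps is due to Andersen \cite{An} and Doty \cite{Do}, and Marko and Zubkov \cite{MZ} combined it with odd reflections for $GL(m|n)$. Our proof of the easy converse is essentially that of \cite[Proposition~5.6]{CC}.

The second result, \cite[Theorem~4.3]{CC}, describes the inclusions between annihilators of simple modules in $\cO$ by completion functors, for any classical Lie superalgebra. It extends the case of basic Lie superalgebras in \cite{Co1}. Its proof develops an equivalence with Harish-Chandra bimodules from the start, and then uses the classification of projective functors. We obtain the equivalence by observing that the unit and counit of the Bernstein--Gelfand equivalence respect the odd part of the algebra. A Verma flag then takes the place of the classification, and shows that reduced words suffice. The statement in \cite{CC} needs an extra factor for some non-integral weights, see Remark~\ref{RemCorr}.

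Several ingredients of this second proof are known. Embedding a primitive quotient in a bimodule of linear maps is Vogan's idea \cite{Vo}, also used in \cite{Co1,CC}. Bimodules with a right action of the even part occur for $\mathfrak q(2)$ in \cite{Ma}, and adjunction morphisms are tested on the even part in \cite{CM}. For Lie algebras, the functors $G_w$ and their factorisation go back to Joseph \cite{Jo}.

Section~\ref{SecPrel} fixes notation. Section~\ref{SecO} determines the blocks. Section~\ref{SecPrim}, which is independent of Section~\ref{SecO}, treats primitive ideals and ends with their description by twisting functors for $\pe(n)$.

\section{Preliminaries}\label{SecPrel}

We work over $\C$. Modules over superalgebras are $\Z_2$-graded, morphisms are even, and $\Pi$ reverses parity.

\subsection{Classical Lie superalgebras}
A finite dimensional Lie superalgebra $\fg$ is \emph{classical} if $\fg_\oa$ is reductive and acts semisimply on $\fg_\ob$. Put $U=U(\fg)$ and $U_0=U(\fg_\oa)$. Fix $\fg_\oa=\fn_\oa^-\oplus\fh\oplus\fn_\oa^+$, with roots $\Phi_\oa$ and Weyl group $W$. The dot action, dominance and regularity refer to $\fg_\oa$. Let $\Upsilon\subset\fh^*$ be the group of weights of finite dimensional $\fg_\oa$-modules. The integral Weyl group
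\[
W^\la=\{w\in W\mid w\cdot\la-\la\in\Z\Phi_\oa\}
\]
is generated by reflections and depends only on $\la+\Upsilon$.

Let $\cO^\oa$ be the BGG category of $\fg_\oa$, with Verma modules $M^\oa_\la$, simple modules $L^\oa_\la$ and duality $(\cdot)^\vee$. The $\fg$-modules whose restriction lies in $\cO^\oa$ form the category $\cO$, and they have finite length. We write $\cO_\Lambda$ for the subcategory of modules with weights in a given set $\Lambda$. We need the following part of \cite[Theorem~5.1]{Hu}.

\begin{enumerate}
\item[(V)] Every composition factor of $M^\oa_\la$ is $L^\oa_{w\cdot\la}$ for some $w\in W^\la$. If $s\in W^\la$ is a reflection with $s\cdot\la<\la$, then $L^\oa_{s\cdot\la}$ occurs.
\end{enumerate}

\subsection{The periplectic Lie superalgebra}
The algebra $\pe(n)$ consists of the matrices $\left(\begin{smallmatrix}a&b\\c&-a^t\end{smallmatrix}\right)\in\mathfrak{gl}(n|n)$ with $b^t=b$ and $c^t=-c$. The blocks $c,a,b$ define a grading $\fg_{-1}\oplus\fg_\oa\oplus\fg_1$, with $\fg_\oa\cong\mathfrak{gl}(n)$ and $[\fg_{\pm1},\fg_{\pm1}]=0$.

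Put $e_{ij}=E_{ij}-E_{n+j,n+i}$. The $e_{ii}$ form a basis of $\fh$, with dual basis $\ve_i$, and the $e_{ij}$ with $i<j$ span $\fn_\oa^+$. For $\la=\sum\la_i\ve_i$ put $|\la|=\sum\la_i$. The dot action of $W=S_n$ permutes the numbers $\la_i-i$.

The roots of $\fg_1$ are $\ve_i+\ve_j$ for $i\le j$, and those of $\fg_{-1}$ are $-\ve_i-\ve_j$ for $i<j$. Each root space $\fg^\beta$ is one-dimensional, and we put $\fg^{-2\ve_i}=0$. For $i<j$, the root vectors for $\pm(\ve_i+\ve_j)$ satisfy
\begin{equation}\label{EqComm}
[E_{i,n+j}+E_{j,n+i},\;E_{n+j,i}-E_{n+i,j}]=e_{ii}-e_{jj}.
\end{equation}

An odd root changes $|\mu|$ by $\pm2$. Hence $\cO$ is the direct sum of two subcategories, exchanged by $\Pi$, in each of which the weight of a vector determines its parity. As in \cite{CC}, for $\pe(n)$ we let $\cO$ stand for one of them and suppress parities.

Let $M_\la$ be the Verma module for $\fh\oplus\fn_\oa^+\oplus\fg_1$ and $L_\la$ its simple quotient. The $L_\la$ are the simple objects of $\cO$. Their characters are linearly independent, so the character of a module determines its composition factors.

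\section{Blocks for the periplectic Lie superalgebra}\label{SecO}

In this section $\fg=\pe(n)$.

\subsection{The block decomposition}
Let $\sim$ be the smallest equivalence relation on $\fh^*$ with $\la\sim\la-2\ve_i$ for all $i$ and $\la\sim w\cdot\la$ for all $w\in W^\la$. Let $\cO_{[\la]}$ be the Serre subcategory generated by the $L_\mu$ with $\mu\sim\la$.

\begin{thm}\label{ThmBlock}
\begin{enumerate}[(i)]
\item The modules $L_\la$ and $L_\mu$ belong to the same block exactly when $\la\sim\mu$. Thus $\cO$ is the direct sum of the distinct $\cO_{[\la]}$, and these are indecomposable.
\item The modules with weights in $\bigoplus_i\Z\ve_i$ form the sum of the $n+1$ blocks $\cO_{[\partial^i]}$, where $\partial^i=i\ve_1+(i-1)\ve_2+\cdots+\ve_i$ and $0\le i\le n$.
\end{enumerate}
\end{thm}

\subsection{A chain of Borel subalgebras}
List the roots of $\fg_1$ lexicographically,
\[
(\beta_1,\ldots,\beta_m)=(2\ve_1,\ \ve_1+\ve_2,\ \ldots,\ \ve_1+\ve_n,\ 2\ve_2,\ \ve_2+\ve_3,\ \ldots,\ 2\ve_n),
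\]
and choose $0\ne x_k\in\fg^{\beta_k}$. The sum $\delta=\beta_1+\cdots+\beta_m$ is $W$-invariant. For $0\le k\le m$, put
\[
\fn(k)=\fn_\oa^+\oplus\bigoplus_{l\le k}\fg^{\beta_l}\oplus\bigoplus_{l>k}\fg^{-\beta_l}.
\]
For $H=\sum_i2^{-i}e_{ii}$ we have $\beta_1(H)>\cdots>\beta_m(H)>0$. So, for $k\ge1$, the space $\fu(k)=\fn(k-1)\cap\fn(k)$ is the sum of the positive eigenspaces in $\fg$ of $H-\frac12\beta_k(H)\sum_ie_{ii}$. This element commutes with $\fg^{\pm\beta_k}$. Therefore
\begin{equation}\label{EqChain}
\fn(k-1)=\fu(k)\oplus\fg^{-\beta_k},\quad \fn(k)=\fu(k)\oplus\fg^{\beta_k},\quad [\fg^{\pm\beta_k},\fu(k)]\subset\fu(k).
\end{equation}
In particular, each $\fn(k)$ is a subalgebra. Define Verma modules in $\cO$ by
\[
Z^k_\la=U\otimes_{U(\fh\oplus\fn(k))}\C_{\la-\beta_{k+1}-\cdots-\beta_m},\qquad Z_\la=Z^0_\la.
\]
Then $Z^m_\la=M_\la$. The PBW theorem and the identity $e^{-\beta}(1+e^\beta)=1+e^{-\beta}$ give
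\begin{equation}\label{EqChar}
\ch Z^k_\la=\ch M_\la\prod_{i\,:\,2\ve_i\in\{\beta_{k+1},\ldots,\beta_m\}}(1+e^{-2\ve_i}).
\end{equation}
Since $e^{-\kappa}\ch M_\la=\ch M_{\la-\kappa}$, this is a sum of Verma characters, all of which occur for $k=0$. Hence
\begin{equation}\label{EqBound}
[Z^k_\la:L_\mu]\le[Z_\la:L_\mu]\qquad\text{for all $k,\la,\mu$.}
\end{equation}

For a $\fg_\oa$-module $N$, let $\fg_{-1}$ act on $N$ by zero and put
\[
I(N)=U\otimes_{U(\fg_{-1}\oplus\fg_\oa)}N=\ext\fg_1\otimes N.
\]
The functor $I$ is exact and $Z_\la=I(M^\oa_{\la-\delta})$. By (V), the module $Z_\la$ has a finite filtration whose layers are Kac modules
\[
\overline Z_\nu=I(L^\oa_{\nu-\delta}),\qquad \nu\in W^\la\cdot\la.
\]

\subsection{Linkage}

\begin{lem}\label{LemKey}
The module $\overline Z_\la$ contains $L_\la$. Every composition factor of $\overline Z_\la/L_\la$ occurs in $Z_{\la-\beta}$, for some root $\beta$ of $\fg_1$ with $\la-\beta\sim\la$.
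\end{lem}

\begin{proof}
Let $v_0$ be a highest weight vector of $1\otimes L^\oa_{\la-\delta}$, and put $v_k=x_kv_{k-1}$. The vector $v_0$ is killed by $\fn(0)=\fn_\oa^+\oplus\fg_{-1}$. By \eqref{EqChain} and $x_k^2=0$, it follows inductively that $v_k$ is killed by $\fn(k)$. Consider the filtration
\[
\overline Z_\la=Uv_0\supset Uv_1\supset\cdots\supset Uv_m.
\]
Applying elements of $\fg_1$ shows that every non-zero submodule meets $\ext^m\fg_1\otimes L^\oa_{\la-\delta}$. This is a simple $\fg_\oa$-module containing $v_m\ne0$. Hence $Uv_m$ is simple. As $v_m$ has weight $\la$, we get $Uv_m\cong L_\la$.

Suppose that $Uv_{k-1}/Uv_k\ne0$, and let $v$ be the image of $v_{k-1}$. It has weight $\xi=\la-\beta_k-\cdots-\beta_m$ and is killed by both $\fn(k-1)$ and $x_k$, hence by $\fn(k)$. So the layer is a quotient of $Z^k_{\la-\beta_k}$. By \eqref{EqBound}, it remains to show that $\la-\beta_k\sim\la$.

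If $\beta_k=2\ve_i$, this holds by definition. Let $\beta_k=\ve_i+\ve_j$ with $i<j$. Both $\fg^{\beta_k}$ and $\fg^{-\beta_k}$ kill $v$, so \eqref{EqComm} forces $\xi_i=\xi_j$. In $\beta_k+\cdots+\beta_m$, the coefficient of $\ve_i$ is $n-j+1$ and that of $\ve_j$ is $(j-i)+2+(n-j)$. Thus $\xi_i=\xi_j$ reads
\[
\la_j-j=(\la_i-i)+1.
\]
The transposition $s=(i\,j)$ therefore lies in $W^\la$, and $s\cdot\la=\la+\ve_i-\ve_j$. Hence $\la-\beta_k=s\cdot\la-2\ve_i\sim\la$.
\end{proof}

\begin{cor}\label{CorLink}
If $[Z_\la:L_\mu]\ne0$, then $\mu\sim\la$.
\end{cor}

\begin{proof}
As $\mu$ is a weight of $Z_\la$, the number $|\la|-|\mu|$ is a non-negative integer, and we use induction on it. The module $L_\mu$ occurs in $\overline Z_\nu$ for some $\nu\in W^\la\cdot\la$. By Lemma~\ref{LemKey}, either $\mu=\nu\sim\la$, or $L_\mu$ occurs in $Z_{\nu-\beta}$ with $\nu-\beta\sim\nu\sim\la$. In the latter case $|\nu-\beta|=|\la|-2$, and the induction hypothesis applies.
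\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBlock}]
We first show that a non-split extension
\[
0\to L_\mu\to X\to L_\la\to0
\]
forces $\la\sim\mu$. The sums of the positive and of the negative eigenspaces of $H$ in $\fg$ are $\fn(m)$ and $\fn^-=\fn_\oa^-\oplus\fg_{-1}$.

If $\operatorname{Re}\la(H)\ge\operatorname{Re}\mu(H)$, then a weight vector lifting the highest weight vector of $L_\la$ is killed by $\fn(m)$. It generates $X$, as the extension does not split. So $X$ is a quotient of $M_\la$, and \eqref{EqBound} and Corollary~\ref{CorLink} apply.

Otherwise, the projection of $X$ onto its one-dimensional $\mu$-weight space is $(\fh\oplus\fn^-)$-linear. It induces a map from $X$ to the sum $Y$ of the weight spaces of $\Hom_{U(\fh\oplus\fn^-)}(U,\C_\mu)$. This map is non-zero on the socle $L_\mu$ of $X$, so it is injective. As a $\fg_\oa$-module, $Y\cong\ext\fg_1^*\otimes(M^\oa_\mu)^\vee$. Thus $Y\in\cO$ and $\ch Y=\ch Z_\mu$. So $L_\la$ occurs in $Z_\mu$, and Corollary~\ref{CorLink} applies again.

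Since modules in $\cO$ have finite length, $\cO$ is the direct sum of the distinct $\cO_{[\la]}$.

Conversely, $Z_\la$ is generated by its one-dimensional weight space of weight $\la-\delta$. It is therefore indecomposable and lies in one block. By \eqref{EqChar}, its composition factors include $L_\la$ and all $L_{\la-2\ve_i}$. By (V) and Lemma~\ref{LemKey}, they include $L_{s\cdot\la}\subset\overline Z_{s\cdot\la}$ for every reflection $s\in W^\la$ with $s\cdot\la<\la$. These pairs of weights generate $\sim$, which proves (i).

For $\la\in\bigoplus_i\Z\ve_i$ we have $W^\la=S_n$. So the number of $j$ for which $\la_j-j$ is odd is a complete invariant of the class of $\la$. For $\partial^i$, this number is $\lceil n/2\rceil+i/2$ if $i$ is even, and $\lceil n/2\rceil-(i+1)/2$ if $i$ is odd. Each of $0,\ldots,n$ occurs exactly once, which proves (ii).
\end{proof}

\section{Completion functors and primitive ideals}\label{SecPrim}

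Now let $\fg$ be any classical Lie superalgebra. Fix a regular dominant weight $\la$ and put $\Lambda=\la+\Upsilon$. Let $\chi_\mu$ be the central character of the $\fg_\oa$-module $M^\oa_\mu$, and let $\pr_\mu$ be the projection onto the corresponding summand of $\cO^\oa$.

\subsection{Harish-Chandra bimodules}
On a $(U,U_0)$-bimodule, $\fg_\oa$ has the adjoint action $[x,b]=xb-bx$. For a $\fg_\oa$-module $N$ and a $\fg$-module $X$, let $\cL(N,X)$ be the sum of the finite dimensional simple submodules of $\Hom_\C(N,X)$ for this action. It is a $(U,U_0)$-bimodule, because $\fg$ is classical, and it is left exact in $N$.

Let $\cB_\la$ be the category of finitely generated $(U,U_0)$-bimodules which are killed on the right by $\ker\chi_\la$ and are sums of finite dimensional simple modules for the adjoint action. We use the theorem of Bernstein and Gelfand, see \cite[Theorem~5.9]{BG} and \cite[Kapitel~6]{Ja}.

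\begin{enumerate}
\item[(BG)] Let $\fg=\fg_\oa$. The bimodule $\cL(N,X)$ is finitely generated for $N,X\in\cO^\oa$. The adjoint functors $-\otimes_{U_0}M^\oa_\la$ and $\cL(M^\oa_\la,-)$ are inverse equivalences between $\cB_\la$ and $\cO_\Lambda$.
\end{enumerate}

\begin{lem}\label{LemEquiv}
The same functors are inverse equivalences between $\cB_\la$ and $\cO_\Lambda$ for every classical $\fg$.
\end{lem}

\begin{proof}
Both functors commute with restricting the left action to $U_0$. Since $U$ is finite over $U_0$, membership of either category can be tested after restriction. The unit $b\mapsto(v\mapsto b\otimes v)$ and the counit $f\otimes v\mapsto f(v)$ are even and $U$-linear, and they are bijective by (BG).
\end{proof}

\subsection{Completion functors}
For $w\in W$ and $X\in\cO$, the bimodule $\cL(M^\oa_{w\cdot\la},X)$ lies in $\cB_\la$. So we have a completion functor
\[
G_w=\cL(M^\oa_{w\cdot\la},-)\otimes_{U_0}M^\oa_\la:\ \cO\to\cO_\Lambda.
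\]

\begin{thm}\label{ThmPrim}
Let $L_1\in\cO$ and $L_2\in\cO_\Lambda$ be simple, and put $J_i=\Ann_UL_i$. The following are equivalent, where subquotients are taken up to parity.
\begin{enumerate}[(a)]
\item $J_1\subset J_2$.
\item $L_2$ is a subquotient of $G_wL_1$ for some $w\in W$.
\item $L_2$ is a subquotient of $G_{s_1}\cdots G_{s_k}G_cL_1$, for some simple reflections $s_1,\ldots,s_k$ of $W^\la$, $k\ge0$, and some $c\in W$ with $c\cdot\la$ dominant.
\end{enumerate}
The factor $G_c$ can be omitted if $L_1\in\cO_\Lambda$ and $\la$ is the only dominant weight in $(W\cdot\la)\cap\Lambda$. This covers all pairs of modules with integral weights.
\end{thm}

To pass from (b) to (c) we recall wall-crossing for $\fg_\oa$. Let $s=s_\alpha$ be a simple reflection of $W^\la$, with $\alpha>0$. Choose a dominant $\mu\in\Lambda$ with dot stabiliser $\{1,s\}$, and let $E$ be the finite dimensional simple module with extremal weight $\mu-\la$. For $N\in\cO^\oa$ with central character $\chi_\la$, coevaluation followed by projection gives the adjunction morphism
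\[
\eta_N:N\to\pr_\la\big(E^*\otimes\pr_\mu(E\otimes N)\big).
\]
\begin{enumerate}
\item[(W)] If $w\in W$, $w(\alpha)>0$ and $N=M^\oa_{w\cdot\la}$, then $\coker\eta_N\cong M^\oa_{ws\cdot\la}$.
\end{enumerate}
Indeed, by \cite[Theorems~7.6 and~7.14]{Hu} the target of $\eta_N$ has submodule $N$ and quotient $M^\oa_{ws\cdot\la}$. The map $\eta_N$ is non-zero by adjunction, so it is a multiple of this inclusion. The usual statement has $w\in W^\la$. In general, apply it to $c\cdot\la$ and $c\cdot\mu$, where $c\in wW^\la$ makes $c\cdot\la$ dominant; this does not change the functor.

\begin{lem}\label{LemFactor}
If $w(\alpha)>0$, then $G_{ws}X\cong G_sG_wX$ for all $X\in\cO$.
\end{lem}

\begin{proof}
For a bimodule $B$, make $\Hom_\C(E,B)$ into a bimodule by $(ub)(e)=u\,b(e)$ and $(bx)(e)=b(xe)+b(e)x$, for $u\in U$ and $x\in\fg_\oa$. Then
\[
\cL(E\otimes N,X)=\Hom_\C(E,\cL(N,X)).
\]
Moreover, applying $\pr_\mu$ to $N$ replaces $\cL(N,X)$ by a generalised eigenspace for the right action of the centre of $U_0$. So the map $\cL(\eta_N,X)$ is built from the bimodule $B=\cL(N,X)$ alone: it is the contraction $\Hom_\C(E^*,\Hom_\C(E,B))\to B$, restricted to the summand given by these eigenspaces. Its kernel $\cL(\coker\eta_N,X)$ thus depends only on $B$.

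By Lemma~\ref{LemEquiv}, we have $\cL(M^\oa_{w\cdot\la},X)\cong\cL(M^\oa_\la,G_wX)$. By (W), it follows that $\cL(M^\oa_{ws\cdot\la},X)\cong\cL(M^\oa_{s\cdot\la},G_wX)$. Now apply $-\otimes_{U_0}M^\oa_\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPrim}]
Assume (a). The bimodule $S=\cL(M^\oa_\la,L_2)$ is simple by Lemma~\ref{LemEquiv}, and $J_1S=0$. Choose a non-zero finite dimensional homogeneous subspace $F\subset S$ stable under the adjoint action. Choose also a $\fg_\oa$-epimorphism $p:P\to L_1$ such that $P$ has a Verma flag, for instance with $P$ projective in $\cO^\oa$. Give $U\otimes F$ the right action $(u\otimes f)x=ux\otimes f-u\otimes[x,f]$. We have bimodule maps
\begin{align*}
U\otimes F&\to S,& u\otimes f&\mapsto uf,\\
U\otimes F&\to\cL(F^*\otimes P,L_1),& u\otimes f&\mapsto\big(\phi\otimes v\mapsto\phi(f)\,u\,p(v)\big).
\end{align*}
The first is onto and kills $J_1\otimes F$, which is the kernel of the second. So $S$ is a subquotient of $\cL(F^*\otimes P,L_1)$.

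The module $F^*\otimes P$ has a Verma flag. By left exactness, $S$ is up to parity a subquotient of $\cL(M^\oa_\nu,L_1)$ for some $\nu$. Comparing the right actions of the centre of $U_0$ gives $\nu=w\cdot\la$ with $w\in W$. Lemma~\ref{LemEquiv} now yields (b).

Assume (b). Write $w=cs_k\cdots s_1$, where $c\cdot\la$ is dominant and $s_k\cdots s_1$ is reduced in $W^\la$. Since $c$ maps the positive roots of $W^\la$ to positive roots, Lemma~\ref{LemFactor} gives $G_wL_1\cong G_{s_1}\cdots G_{s_k}G_cL_1$. This proves (c).

An element of $U$ which kills $X$ also kills $\cL(N,X)$, and hence every $G_wX$. So (c) implies (a).

Finally, $\cL(M^\oa_{c\cdot\la},L_1)$ has adjoint weights in $\Upsilon$. If $L_1\in\cO_\Lambda$, it therefore vanishes unless $c\cdot\la\in\Lambda$. Under the last hypothesis of the theorem this leaves $c=1$, and $G_1L_1\cong L_1$.
\end{proof}

\begin{rem}\label{RemCorr}
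In \cite[Theorem~4.3]{CC}, both modules lie in $\cO_\Lambda$ and there is no factor $G_c$. This factor cannot always be dropped. For $\fg=\mathfrak{sl}(2)$, identify weights with their values on the coroot and take $\la=\frac12$. The Verma modules of highest weights $\frac12$ and $-\frac52$ are simple, lie in $\cO_\Lambda$ and have the same annihilator, but $W^\la$ is trivial.

Let $\Gamma$ be the lattice spanned by all roots of $\fg$. The functor $G_w$ shifts weights by $\la-w\cdot\la$ modulo $\Z\Phi_\oa$. So, if the weights of $L_1$ and $L_2$ agree modulo $\Gamma$, the element $w$ in (b) satisfies $w\cdot\la-\la\in\Gamma$. For $\pe(n)$ this means $w\in W^\la$, and again $c=1$.

The condition $w\cdot\la-\la\in\Gamma$ is the definition of $W^\la$ in \cite{CC}. For other algebras it can allow additional simple reflections $s$, for which $s\cdot\la\in\Lambda$ is dominant. The proof of Lemma~\ref{LemFactor} applies to these and any $w$, with $\coker\eta$ replaced by the translation functor from $\la$ to $s\cdot\la$, which sends $M^\oa_{w\cdot\la}$ to $M^\oa_{ws\cdot\la}$. Thus the statement of \cite{CC} holds within each coset of $\Gamma$. The functors used there preserve these cosets, and $G_c$ accounts for the inclusions between different ones.
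\end{rem}

\subsection{Twisting functors}
We conclude with \cite[Corollary~4.8]{CC}. Let $\fg=\pe(n)$, $\la=0$ and $s_i=(i\ \,i+1)$. The twisting functor $T_i$ sends $X$ to the cokernel of the localisation map $X\to X[e_{i+1,i}^{-1}]$, with the action conjugated by the permutation matrix $s_i$. Let $\sigma$ be an anti-involution of $\fg$ with $\sigma(e_{ij})=-e_{n+1-i,n+1-j}$, such as $x\mapsto-w_0xw_0^{-1}$ for the longest permutation $w_0$. The restricted dual, twisted by $\sigma$, is a duality $D$ on $\cO_\Upsilon$.

\begin{cor}
For simple $L_1,L_2\in\cO_\Upsilon$, the inclusion $\Ann_UL_1\subset\Ann_UL_2$ holds exactly when $DL_2$ is, up to parity, a subquotient of some $T_{i_1}\cdots T_{i_k}DL_1$.
\end{cor}

\begin{proof}
Characters determine composition factors. By Theorem~\ref{ThmPrim}, it therefore suffices to prove that
\[
\ch\big(DT_{i_1}\cdots T_{i_k}DX\big)=\ch\big(G_{s_{n-i_1}}\cdots G_{s_{n-i_k}}X\big).
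\]
All the functors commute with restriction, so we may take $X\in\cO^\oa_\Upsilon$. There $D$ is $(\cdot)^\vee$ followed by the twist by a diagram automorphism, which exchanges $T_i$ and $T_{n-i}$. On the principal block of $\cO^\oa$ we have $(\cdot)^\vee\circ T_i\circ(\cdot)^\vee\cong G_{s_i}$, by \cite[Theorem~4.1]{AS} and \cite[Theorem~3]{KM}. This gives the equality on that block.

Twisting functors commute with translation functors by \cite[Section~3]{AS}, and so do completion functors, since $\cL(N,E\otimes X)\cong E\otimes\cL(N,X)$. Any module in an integral block of $\cO^\oa$ has a positive multiple which is a translate of a module in the principal block. So the equality holds on all of $\cO^\oa_\Upsilon$.
\end{proof}

\end{document}
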